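\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\CC}{{\rm CC}^{\rm cl}}
\newcommand{\Pow}{\mathcal P}

\usepackage{hyperref}

\begin{document}

\title{Chang's conjecture can be witnessed by closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative to large cardinals, it is consistent with GCH that every coloring of the finite subsets of $\omega_2$ with $\aleph_1$ colors takes only countably many values on some closed set of order type $\omega_1$. This settles two questions of Todorcevic and Zhang. Analogous statements can hold at all successors of uncountable regular cardinals simultaneously, and at $\aleph_{\omega+1}$.
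\end{abstract}

\maketitle

\section{Introduction}

A set of ordinals is \emph{closed} if it contains all of its limit points below its supremum. Todorcevic and Zhang end their work \cite{tz} on strong colorings and oscillations with two questions about closed sets of order type $\omega_1$.

\begin{question}\label{q}
(\cite[Questions 5.1 and 5.2]{tz})
\begin{enumerate}
\item Given an uncountable cardinal $\kappa$, is there $c:[\kappa]^2\to\omega_1$ such that $c''[A]^2=\omega_1$ for every closed $A\subseteq\kappa$ of order type $\omega_1$?
\item Given a regular uncountable cardinal $\kappa$, is there at least $c:[\kappa]^2\to\omega_1$ such that $c''[A]^2$ is uncountable for every such $A$?
\end{enumerate}
\end{question}

Chang's conjecture $(\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ is equivalent to the statement that every $c:[\omega_2]^2\to\omega_1$ takes countably many values on some uncountable set, see \cite[Section 8]{kanamori}. So a negative answer to (2) at $\omega_2$ is a strong form of Chang's conjecture, and it needs large cardinals. The classical consistency proofs do not give closed sets. Silver's proof (see \cite{km}) uses indiscernibles. The proofs of Kunen \cite{kunen} and, at $\aleph_{\omega+1}$, of Levinski, Magidor and Shelah \cite{lms} use the pointwise image of an elementary embedding, which is discontinuous at stationarily many points. For another recent use of variants of Chang's conjecture in topological Ramsey theory, see Jakob and Zhang \cite{jz}.

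We prove that both parts of Question \ref{q} can have a negative answer for all $\kappa\geq\omega_2$ at once. This follows from Theorem \ref{main}, which also treats more colors and colorings of all finite sets. A positive answer for all $\kappa$ is consistent too, so both questions are independent of $\rm ZFC+GCH$, relative to large cardinals.

The plan is to add a club of $\omega_1$ which avoids the points of discontinuity. We do not lift the embedding through this forcing. Instead we use the idea behind Lemma 2.8 of Golshani and Shelah \cite{gs}, from their work on Usuba's principle. If $\lambda$ is a strong limit cardinal, then the restriction of a function to a bounded part of $\lambda$ has a code below $\lambda$. When small parameters are added to a model, these codes alone determine its new trace on $\lambda$. Hence a model with few codes can absorb a generic filter, and then a countable ordinal of our choice, without acquiring uncountably many countable ordinals.

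Related enlargements of Chang models occur in \cite{foreman} and \cite{eh2}. Our reflection argument from a supercompact cardinal is modelled on those of Hayut \cite{hayut} and of Eskew and Hayut \cite{eh1,eh2}. The final collapse, and the use of Martin's axiom to find a master condition for it, come from Silver's proof. Without the demand that the set be closed, the consistency of the statements in parts (b) and (c) of Theorem \ref{main} is due to \cite{eh1} and \cite{lms} respectively.

Section \ref{prelim} contains the positive results and two lemmas on elementary submodels. The forcing constructions are in Section \ref{forcing}.

\section{Some preliminaries on colorings and hulls}\label{prelim}

We first name the principle to be forced. By a \emph{closed copy of $\omega_1$} we mean a closed set of ordinals of order type $\omega_1$.

\begin{definition}
Let $\rho<\kappa$ be uncountable cardinals. We write $\CC(\kappa,\rho)$ if for every $c:[\kappa]^{<\omega}\to\rho$ there is a closed copy $A\subseteq\kappa$ of $\omega_1$ such that $c''[A]^{<\omega}$ is countable.
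\end{definition}

By restricting colorings to $\omega_2$, we see that $\CC(\omega_2,\omega_1)$ gives a negative answer to both parts of Question \ref{q} for every $\kappa\geq\omega_2$.

\begin{remark}\label{sharp}
Neither the cardinal $\omega_2$ nor the order type $\omega_1$ can be improved. Split $\omega_1$ into stationary sets $\langle S_i:i<\omega_1\rangle$. On $\omega_1$, give a pair the color $i$ when its minimum lies in $S_i$. Then every club gets all colors.

On an arbitrary $\kappa$, fix a continuous increasing cofinal map $h_\gamma:\omega_1\to\gamma$ for each $\gamma<\kappa$ of cofinality $\omega_1$. Give $\{h_\gamma(\xi),\gamma\}$ the color $i$ when $\xi\in S_i$. Then every closed set of order type $\omega_1+1$ gets all colors.
\end{remark}

The next lemma adapts Silver's counterexample to Friedman's problem on closed sets, see \cite{friedman}.

\begin{lemma}\label{positive}
Let $\delta$ be inaccessible and let $G\subseteq\Col(\omega,{<}\delta)$ be generic. In $V[G]$, Question \ref{q}(1) has a positive answer for every uncountable $\kappa$.
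\end{lemma}

\begin{proof}
The forcing is $\delta$-c.c.\ and turns $\delta$ into $\omega_1$. For $\alpha<\beta<\kappa$ let $c(\{\alpha,\beta\})=i$ if $i<\delta$ and $\cf^V(\alpha)=\aleph^V_{i+1}$, and let the color be $0$ if there is no such $i$.

Let $A$ be a closed copy of $\omega_1$ and $\gamma=\sup A$. Then $\cf^V(\gamma)=\delta$, so there is a continuous increasing cofinal $h:\delta\to\gamma$ in $V$. The set $\{\xi:h(\xi)\in A\}$ is a club of $\delta$. For every $i<\delta$, the set $\{\xi<\delta:\cf^V(\xi)=\aleph^V_{i+1}\}$ remains stationary, so it meets this club. Thus $A$ has an element of $V$-cofinality $\aleph^V_{i+1}$, and $i\in c''[A]^2$.
\end{proof}

We now turn to elementary submodels.

\begin{notation}\label{setting}
Let $\lambda$ be an uncountable strong limit cardinal which is either regular or of countable cofinality. Put $\kappa=\lambda$ in the first case and $\kappa=\lambda^+$ in the second, and let $\theta=(2^\kappa)^+$. Forcing of size less than $\lambda$ preserves this situation.
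\end{notation}

\begin{definition}
Let $\delta<\lambda$ be regular and uncountable. A model $X\prec H(\theta)$ is \emph{$\delta$-thin} if $\delta,\lambda\in X$ and $|X\cap\Pow(\nu)|<\delta$ for every $\nu\in X\cap\lambda$. For such an $X$ and $\xi<\delta$, put
\[
X(\xi)=\{f(s): f\in X \text{ is a function with domain }\delta^{<\omega},\ s\in\xi^{<\omega}\}.
\]
\end{definition}

If $X$ is $\delta$-thin and $D\in X$ has size less than $\lambda$, then $X\cap D$ and $X\cap\Pow(D)$ have size less than $\delta$, because $X$ contains a bijection between $D$ and $|D|$. Here is the form of the coding argument of \cite{gs} that we need.

\begin{lemma}\label{hull}
Let $X\prec H(\theta)$ be $\delta$-thin. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\mathbb P\in X$ is a forcing notion of size $\mu<\lambda$ which preserves the regularity of $\delta$, $G\subseteq\mathbb P$ is generic, and $Y=X[G]$.
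\item[(b)] $\xi<\delta$, $\mu=\delta$ and $Y=X(\xi)$.
\end{enumerate}
Then the following hold, in $V[G]$ in case (a) and in $V$ in case (b).
\begin{enumerate}
\item $X\subseteq Y\prec H(\theta)$.
\item If $\eta\in X$ is an ordinal and $\cf^V(\eta)>\mu+\aleph_0$, then $X\cap\eta$ is cofinal in $Y\cap\eta$.
\item $X\cap\lambda$ is cofinal in $Y\cap\lambda$, and $Y$ is $\delta$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) is the usual application of the Tarski--Vaught test: $X$ contains a name for the required witness in case (a), and a function choosing witnesses in case (b). In case (a) this does not require $G$ to be generic over $X$.

For (2), let $\gamma\in Y\cap\eta$. In case (a), $\gamma=\tau^G$ for a name $\tau\in X$, and we consider the set of possible values of $\tau$ below $\eta$. In case (b), $\gamma=f(s)$ for some $f\in X$, and we consider the set of values of $f$ below $\eta$. This set belongs to $X$, contains $\gamma$ and has size at most $\mu$. So its supremum is an element of $X\cap\eta$.

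The first part of (3) follows from (2) if $\lambda$ is regular. If $\cf(\lambda)=\omega$, then $X\cap\lambda$ is even cofinal in $\lambda$. It is therefore enough to count the sets $b\in Y\cap\Pow(\nu)$ for $\nu\in X\cap\lambda$.

In case (a), write $b=\tau^G$ with $\tau\in X$ and take as a code
\[
z=\{(p,\gamma)\in\mathbb P\times\nu: p\Vdash\check\gamma\in\tau\}\in X.
\]
Then $b=\{\gamma:(\exists p\in G)\,(p,\gamma)\in z\}$. As $X\cap\Pow(\mathbb P\times\nu)$ has size less than $\delta$, there are fewer than $\delta$ possibilities for $b$.

In case (b), write $b=f(s)$ with $f\in X$ and $s\in\xi^{<\omega}$, and take
\[
z=\{(t,\gamma)\in\delta^{<\omega}\times\nu:\gamma\in f(t)\}\in X.
\]
Then $b$ is the section of $z$ at $s$, and there are fewer than $\delta$ possible pairs $(z,s)$.
\end{proof}

\begin{definition}\label{good}
A pair $(X,e)$ is \emph{$\delta$-good} if:
\begin{enumerate}
\item[$(\alpha)$] $X\prec H(\theta)$ is $\delta$-thin and $|X|=\delta$;
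\item[$(\beta)$] $e:\delta\to X\cap\kappa$ is increasing, and its range is cofinal in $X\cap\kappa$;
\item[$(\gamma)$] for every $\nu\in X\cap\lambda$, there are stationarily many limit $\alpha<\delta$ such that $\cf(e(\alpha))>\nu$ and $e''\alpha$ is cofinal in $X\cap e(\alpha)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reflect}
Suppose that $\chi<\lambda$ is $\kappa$-supercompact. Then there is a regular uncountable $\delta<\chi$ with the following property:
\begin{enumerate}
\item[$(*)_{\delta,\lambda}$] for every $x\in H(\theta)$ there is a $\delta$-good pair $(X,e)$ such that $x\in X$ and $e$ is continuous at all ordinals of cofinality $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise choose $\vec x=\langle x_\delta:\delta<\chi\rangle\in H(\theta)$ such that $x_\delta$ is a counterexample to $(*)_{\delta,\lambda}$ whenever $\delta$ is regular and uncountable. Take $N\prec H(\theta)$ of size $\kappa$ with $\kappa+1\subseteq N$ and $\vec x\in N$. Let $j:V\to M$ have critical point $\chi$, with $j(\chi)>\kappa$ and ${}^\kappa M\subseteq M$. Put
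\[
X=\{j(f)(\kappa): f\in N\text{ is a function with domain }\chi\},\qquad e=j\restriction\kappa.
\]
The set $X$ includes $j''N$ and contains $\kappa$ and $j(\vec x)(\kappa)$. By the closure of $M$, both $X$ and $e$ are in $M$, and $X$ has size $\kappa$ there.

We have $X\prec j(H(\theta))$. Indeed, given a formula $\varphi$ and $f\in N$ with domain $\chi$, the model $N$ contains a function $g$ on $\chi$ such that $H(\theta)\models\varphi(g(\zeta),f(\zeta))$ whenever $H(\theta)\models\exists y\,\varphi(y,f(\zeta))$. Then $j(g)(\kappa)$ serves in the Tarski--Vaught test.

We check that in $M$ the pair $(X,e)$ is $\kappa$-good, with respect to $j(\lambda)$, $j(\kappa)$ and $j(\theta)$. Suppose $\alpha\leq\kappa$ and $\cf(\alpha)>\chi$. Every element of $X\cap j(\alpha)$ has the form $j(f)(\kappa)$ for some $f:\chi\to\alpha$, and $f$ is bounded in $\alpha$. Hence
\[
j''\alpha\text{ is cofinal in }X\cap j(\alpha).\tag{$\dagger$}
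\]
For $\alpha=\kappa$ this is clause $(\beta)$.

Now let $\nu\in X\cap j(\lambda)$. There is a cardinal $\nu'\in[\chi,\lambda)$ with $\nu\leq j(\nu')$. This follows from $(\dagger)$ if $\lambda$ is regular, and from the continuity of $j$ at $\lambda$ if $\cf(\lambda)=\omega$. Every subset of $\nu$ in $X$ has the form $j(f)(\kappa)$ for some $f:\chi\to\Pow(\nu')$. Since $\lambda$ is a strong limit, there are fewer than $\lambda$ such functions. This gives clause $(\alpha)$.

The ordinals $\alpha<\kappa$ of cofinality $(\nu')^+$ form a stationary set. Each of them satisfies $(\dagger)$ and $\cf^M(j(\alpha))>j(\nu')\geq\nu$. This gives clause $(\gamma)$.

Finally, $e$ is continuous at ordinals of cofinality $\omega$. But $\kappa<j(\chi)$ is regular in $M$, so by elementarity no such pair can have $j(\vec x)(\kappa)\in X$. This is a contradiction.
\end{proof}

We shall use two standard forcing notions. For a stationary $T\subseteq\omega_1$, let $\mathbb C(T)$ consist of the closed subsets of $T$ which have a maximum, ordered by end-extension. It adds a club of $\omega_1$ contained in $T$, and adds no countable sequences of ordinals \cite{bhk}.

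Let $\rho$ be regular and uncountable, and let $\kappa>\rho$ be inaccessible. The Silver collapse $\mathbb S(\rho,\kappa)$ consists of the functions $s$ such that:
\begin{itemize}
\item $\dom(s)\subseteq a\times\eta$ for some $a\in[\kappa]^{\leq\rho}$ and some $\eta<\rho$;
\item $s(\beta,i)<\beta$ for all $(\beta,i)\in\dom(s)$.
\end{itemize}
It is ordered by reverse inclusion, and $\supp(s)$ denotes the least such $a$. This forcing is $\rho$-closed (descending sequences of length less than $\rho$ have lower bounds), is $\kappa$-Knaster, has size $\kappa$, and forces $\kappa=\rho^+$. See \cite{cummings} for these facts and for Easton's lemma.

\section{Colorings can always be countable on a closed set}\label{forcing}

Part (a) of the next theorem gives the negative answer to Question \ref{q}.

\begin{theorem}\label{main}
Assume GCH.
\begin{enumerate}
\item[(a)] If $\chi$ is $\lambda$-supercompact for some inaccessible $\lambda>\chi$, then there is a generic extension which satisfies GCH and $\CC(\omega_2,\omega_1)$.
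\item[(b)] If $\chi$ is supercompact and there is a proper class of inaccessible cardinals, then there is a class generic extension which satisfies ZFC, GCH and $\CC(\rho^+,\rho)$ for every regular uncountable $\rho$.
\item[(c)] If $\chi$ is $\chi^{+\omega+1}$-supercompact, then there is a generic extension which satisfies GCH and $\CC(\aleph_{\omega+1},\aleph_\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (b) rest on the four claims below. For these, let $\kappa=\lambda>\chi$ be inaccessible, and let $\delta<\chi$ satisfy $(*)_{\delta,\lambda}$. Put
\[
T=\{\alpha<\delta:\cf^V(\alpha)=\omega\}.
\]
Let $\mathbb Q$ be $\Col(\omega,{<}\delta)$ followed by the usual c.c.c.\ forcing of size $\aleph_2$ for $\mathrm{MA}+2^{\aleph_0}=\aleph_2$. Then $\mathbb Q$ is $\delta$-c.c., and we may take it to have size $\delta^+$. Let $G\subseteq\mathbb Q$ be generic. In $V[G]$ we have $\delta=\omega_1$, $\mathrm{MA}_{\aleph_1}$ holds, and GCH holds at all uncountable cardinals. Stationary subsets of $\delta$ from $V$, and in particular $T$, remain stationary. We work in $V[G]$.

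\begin{claim}\label{c1}
For every $x\in H(\theta)$ there is an $\omega_1$-good pair $(Y,e)$ such that $x\in Y$, $Y\cap\omega_1\in T$, and $e$ is continuous at every point of $T$.
\end{claim}

\begin{proof}
Take a name $\dot x\in H(\theta)^V$ for $x$. Apply $(*)_{\delta,\lambda}$ in $V$ to $(\mathbb Q,\dot x)$ to get a pair $(X,e)$. By Lemma \ref{hull}(a), the model $X'=X[G]$ is $\omega_1$-thin. By Lemma \ref{hull}(b), applied in $V[G]$, so is $X'(\xi)$ for every $\xi<\omega_1$.

In particular $X'(\xi)\cap\omega_1$ is a countable set which includes $\xi$. These sets increase continuously with $\xi$, so $X'(\xi)\cap\omega_1=\xi$ for club many $\xi$. Choose such a $\xi$ in $T$, and let $Y=X'(\xi)$.

Clause $(\alpha)$ of Definition \ref{good} is clear, and clause $(\beta)$ follows from Lemma \ref{hull}(2). For $(\gamma)$, let $\nu\in Y\cap\lambda$ and pick $\nu'\in X\cap\lambda$ above $\nu$ and $\delta^+$. The stationary set given by $(\gamma)$ for $X$ and $\nu'$ is still stationary in $V[G]$. If $\alpha$ belongs to it, then $\mathbb Q$ preserves the cofinality of $e(\alpha)$, and $e''\alpha$ is cofinal in $Y\cap e(\alpha)$ by two applications of Lemma \ref{hull}(2).
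\end{proof}

Let $\rho<\kappa$ be regular and uncountable, let $\mathbb B$ be a countably closed forcing notion in $H(\kappa)$, and put
\[
\mathbb R=\mathbb C(T)\times\mathbb B\times\mathbb S(\rho,\kappa).
\]
Then $\mathbb R$ is $\kappa$-c.c. The product of the last two factors is countably closed, so it does not change $\mathbb C(T)$ and keeps $T$ stationary. Hence $\mathbb R$ adds no countable sequences of ordinals.

\begin{claim}\label{c2}
If $(Y,e)$ is $\omega_1$-good and $T,\mathbb B,\rho\in Y$, then the partial order $\mathbb R\cap Y$ is c.c.c.
\end{claim}

\begin{proof}
Let $(t_\alpha,b_\alpha,s_\alpha)\in\mathbb R\cap Y$ for $\alpha<\omega_1$, and let $Z$ be the stationary set given by clause $(\gamma)$ for $\nu=\rho$. For $\alpha\in Z$ the set $\supp(s_\alpha)\cap e(\alpha)$ is bounded in $e(\alpha)$, and its supremum lies in $Y$. So it is contained in $e(\alpha')$ for some $\alpha'<\alpha$. By Fodor's lemma there are $\alpha_*<\omega_1$ and a stationary $Z'\subseteq Z$ such that
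\[
\supp(s_\alpha)\cap e(\alpha)\subseteq e(\alpha_*)\quad\text{for all }\alpha\in Z'.
\]

For $\alpha\in Z'$ let $r_\alpha=s_\alpha\restriction(e(\alpha)\times\rho)$. This is a subset of $(e(\alpha_*)\times\rho)\times e(\alpha_*)$ which belongs to $Y$. As $Y$ is $\omega_1$-thin, there are only countably many such sets. For the same reason $\mathbb C(T)\cap Y$ and $\mathbb B\cap Y$ are countable. So $(t_\alpha,b_\alpha,r_\alpha)$ has a constant value $(t,b,r)$ on an uncountable $Z''\subseteq Z'$.

Fix $\alpha\in Z''$. The supremum of $\supp(s_\alpha)$ lies in $Y\cap\kappa$, so by $(\beta)$ there is $\alpha'>\alpha$ in $Z''$ with $\supp(s_\alpha)\subseteq e(\alpha')$. The part of $s_{\alpha'}$ below $e(\alpha')$ is $r$, and $r\subseteq s_\alpha$. Thus $(t,b,s_\alpha\cup s_{\alpha'})$ is a common extension of the two conditions in $\mathbb R\cap Y$.
\end{proof}

\begin{claim}\label{c3}
$\mathbb R$ forces that every $c:[\kappa]^{<\omega}\to\rho$ takes only countably many values on the finite subsets of some closed copy of $\omega_1$ in $\kappa$.
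\end{claim}

\begin{proof}
Let $\dot c\in H(\theta)$ be a name for such a coloring and let $p\in\mathbb R$. Take $(Y,e)$ as in Claim \ref{c1} with $T,\mathbb B,\rho,p,\dot c\in Y$, and let $\xi=Y\cap\omega_1\in T$. If $D\in Y$ is dense in $\mathbb R$, then $D\cap Y$ is dense in $\mathbb R\cap Y$. As $|Y|=\aleph_1$, Claim \ref{c2} and $\mathrm{MA}_{\aleph_1}$ give a filter $H\subseteq\mathbb R\cap Y$ which contains $p$ and meets all these sets. We find a lower bound $q\in\mathbb R$ for $H$, one coordinate at a time.
\begin{itemize}
\item The first coordinates of the members of $H$ are subsets of $\xi$ which form a chain under end-extension. By density their union is cofinal in $\xi$. Since $\xi\in T$, adding $\xi$ to this union gives a condition in $\mathbb C(T)$.
\item The second coordinates form a countable directed subset of $\mathbb B$, so they have a lower bound.
\item The union $s$ of the third coordinates is a function, and its support has size at most $\rho\cdot\aleph_1=\rho$. Its domain is contained in $\kappa\times\sup(Y\cap\rho)$. Since $Y\cap\rho$ is countable, $\sup(Y\cap\rho)<\rho$. So $s\in\mathbb S(\rho,\kappa)$.
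\end{itemize}

If $a\subseteq Y\cap\kappa$ is finite, then $a\in Y$, so some member of $H$ decides $\dot c(a)$. By elementarity the value it decides is in $Y$. Hence $q$ forces that $\dot c$ maps $[Y\cap\kappa]^{<\omega}$ into the countable set $Y\cap\rho$.

Now force below $q$, and let $E\subseteq T$ be the club added by the first coordinate. The set $A=e''E$ is contained in $Y\cap\kappa$ and has order type $\omega_1$. If $\alpha<\omega_1$ is a limit point of $E$, then $\alpha\in E\subseteq T$, and so
\[
\sup e''(E\cap\alpha)=\sup e''\alpha=e(\alpha)\in A.
\]
Thus $A$ is closed. As $q\leq p$ and $p$ was arbitrary, we are done.
\end{proof}

\begin{claim}\label{c4}
If $\mathbb U$ is $\kappa$-closed, then Claim \ref{c3} also holds for $\mathbb R\times\mathbb U$.
\end{claim}

\begin{proof}
Let $\dot c$ be an $\mathbb R\times\mathbb U$-name for a coloring and let $u\in\mathbb U$. Since $\mathbb R$ is $\kappa$-c.c., the proof of Easton's lemma shows that any name for a sequence of fewer than $\kappa$ ordinals can be reduced to an $\mathbb R$-name by strengthening only the coordinate in $\mathbb U$. So we can choose a descending sequence $\langle u_\beta:\beta<\kappa\rangle$ below $u$ and $\mathbb R$-names $\dot c_\beta$ such that
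\[
(1,u_\beta)\Vdash\dot c\restriction[\beta]^{<\omega}=\dot c_\beta.
\]
Then $\mathbb R$ forces that the $\dot c_\beta$ cohere. Apply Claim \ref{c3} to their union to get an $\mathbb R$-name $\dot A$ for a suitable closed copy of $\omega_1$. By the chain condition there is $\beta<\kappa$ such that $\mathbb R$ forces $\dot A\subseteq\beta$. The product $\mathbb R\times\mathbb U$ preserves $\omega_1$, and $(1,u_\beta)$ forces that $\dot A$ works for $\dot c$.
\end{proof}

\emph{Proof of} (a). Take $\delta$ from Lemma \ref{reflect}, and force over $V[G]$ with $\mathbb R=\mathbb C(T)\times\mathbb S(\omega_1,\kappa)$. Then $\omega_1$ is preserved and $\kappa$ becomes $\omega_2$. No reals are added and the continuum of $V[G]$ is collapsed, so CH holds. As $\mathbb R$ is $\kappa$-c.c.\ and has size $\kappa$, the rest of GCH holds as well. By Claim \ref{c3}, $\CC(\omega_2,\omega_1)$ holds.

\medskip
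\emph{Proof of} (b). By Lemma \ref{reflect}, a single $\delta<\chi$ satisfies $(*)_{\delta,\lambda}$ for a proper class of inaccessible $\lambda>\chi$. Choose such cardinals $\kappa_i$, for $i\in\mathrm{Ord}$, with $\kappa_i>\sup_{k<i}\kappa_k$. The forcing $\mathbb Q$ and the set $T$ depend only on $\delta$, so the claims apply in $V[G]$ to every $\kappa_i$.

Let $\rho_0=\omega_1$, and for $i>0$ let $\rho_i$ be the least regular cardinal which is at least $\sup_{k<i}\kappa_k$. In particular $\rho_{i+1}=\kappa_i$. Force over $V[G]$ with
\[
\mathbb C(T)\times\prod_{i\in\mathrm{Ord}}\mathbb S(\rho_i,\kappa_i),
\]
where the product has Easton support. For every $i$, this factors into a $\kappa_i$-closed part and the part
\[
\mathbb R_i=\mathbb C(T)\times\prod_{k<i}\mathbb S(\rho_k,\kappa_k)\times\mathbb S(\rho_i,\kappa_i),
\]
which is of the form considered in the claims. As usual for Easton products, ZFC is preserved, and every sequence of fewer than $\kappa_i$ ordinals in the extension is added by $\mathbb R_i$.

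It follows that $\omega_1$ and each $\kappa_i$ remain regular. So does $\rho_i$ for limit $i$. Otherwise its new cofinality would be below $\kappa_k$ for some $k<i$, and a short cofinal sequence would be added by the $\kappa_k$-c.c.\ forcing $\mathbb R_k$. Hence the regular uncountable cardinals of the extension are exactly the $\rho_i$, and $\rho_i^+=\kappa_i$ there.

CH holds as in (a), and counting $\mathbb R_i$-names gives $2^{\rho_i}=\kappa_i$. A singular cardinal $\sigma$ of the extension is therefore a strong limit. Its $\cf(\sigma)$-sequences are added by a forcing of size less than $\sigma$, so $2^\sigma=\sigma^{\cf(\sigma)}=\sigma^+$. Thus GCH holds.

Finally, every coloring $c:[\kappa_i]^{<\omega}\to\rho_i$ is added by $\mathbb R_{i+1}=\mathbb R_i\times\mathbb S(\kappa_i,\kappa_{i+1})$. So Claim \ref{c4} gives $\CC(\kappa_i,\rho_i)$.

\medskip
\emph{Proof of} (c). Return to $V$, and let $\lambda=\chi^{+\omega}$ and $\kappa=\lambda^+$. Take $\delta$ from Lemma \ref{reflect} and define $T$ as before. Let
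\[
\mathbb P=\Col(\omega,{<}\delta)*\bigl(\dot{\Col}(\omega_1,\chi)\times\dot{\mathbb C}(T)\bigr),
\]
which we may take to have size $\chi$, and let $K\subseteq\mathbb P$ be generic. In $V[K]$ we have $\delta=\omega_1$, $(\chi^+)^V=\omega_2$, $\lambda=\aleph_\omega$ and $\kappa=\aleph_{\omega+1}$. Moreover GCH holds, and there is a club $E\subseteq T$.

Let $c:[\kappa]^{<\omega}\to\lambda$ be in $V[K]$, with a name $\dot c\in H(\theta)^V$. Apply $(*)_{\delta,\lambda}$ to $(\mathbb P,\dot c)$ to get $(X,e)$. By Lemma \ref{hull}(a), $X[K]$ is $\omega_1$-thin. It includes a countable cofinal subset of $\lambda$, so $X[K]\cap\lambda$ is countable. As in Claim \ref{c3}, $A=e''E$ is a closed copy of $\omega_1$. Since $c\in X[K]$ and $A\subseteq X[K]$, the set $c''[A]^{<\omega}$ is contained in $X[K]\cap\lambda$, and so it is countable.
\end{proof}

GCH can be forced while preserving supercompact and inaccessible cardinals \cite{menas}, and it is preserved by the collapse in Lemma \ref{positive}. That lemma and Theorem \ref{main}(a) therefore give the independence of both questions.

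\begin{corollary}
If the existence of a supercompact cardinal with an inaccessible above it is consistent, then each of the following is consistent with $\rm ZFC+GCH$.
\begin{enumerate}
\item For every uncountable $\kappa$, some $c:[\kappa]^2\to\omega_1$ takes all values on every closed copy of $\omega_1$ in $\kappa$.
\item For every $\kappa\geq\omega_2$, every $c:[\kappa]^2\to\omega_1$ takes only countably many values on some closed copy of $\omega_1$ in $\kappa$.
\end{enumerate}
\end{corollary}

\end{document}
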